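\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cla}[teo]{Claim}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\PFA}{\mathsf{PFA}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\cov}{cov}

\title{An elementary proof that no cardinal correct inner model embeds into the universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldberg and Thei proved that an inner model with the same cardinals as $V$
admits no nontrivial elementary embedding into $V$. We give a short,
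self-contained proof based on transversals of families of countable sets. It
uses no pcf theory, square principles or J\'onsson cardinals.
\end{abstract}

\section{Introduction}

The strength of an elementary embedding grows with the agreement between its
domain and its target, and Kunen's theorem shows that this agreement has a
limit.

\begin{teo}[Kunen, \cite{Kunen}]
The only elementary embedding $j:V\to V$ is the identity.
\end{teo}

One can try to stay below that limit by asking for agreement on cardinals only.

\begin{defin}
An elementary embedding $j:M\to N$ between inner models of $\ZFC$ is
\emph{cardinal preserving} if the cardinals of $M$ and those of $N$ are
exactly the cardinals of $V$.
\end{defin}

Caicedo \cite{Ca} asked whether such an embedding can be nontrivial. For $N=V$,
he showed that a nontrivial example would give inner models with strong
cardinals, and that there is none under $\PFA$. Goldberg and Thei then settled
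this case without additional hypotheses.

\begin{teo}[Goldberg--Thei, \cite{GT}]
Every cardinal preserving elementary embedding $j:M\to V$ is the identity.
\end{teo}

Their proof, the only one we know of, produces a good scale at a strong limit
cardinal $\lambda$ of countable cofinality that is closed under $j$. If
$\lambda$ is regular in $M$, they obtain $\Box_{\lambda,\omega}$ from a theorem
on outer models (Magidor--Sinapova \cite{MS}, after Gitik and
D\v{z}amonja--Shelah), and the scale from a theorem of Cummings, Foreman and
Magidor \cite{CFM}. If $\lambda$ is singular in $M$, they show that $\lambda^+$
is J\'onsson. Two theorems of Shelah \cite{Sh} then give
$\pp(\lambda)>\lambda^+$ and the scale. Finally, an argument of Bagaria and
Magidor \cite{BM} shows that no such scale can exist.

In this paper we replace the good scale by a weaker object: $\lambda^+$
countable sets, drawn from a set of size $\lambda$, any $\lambda$ of which have
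a transversal. One recursion builds this object in both cases
(Lemma~\ref{recursion}), and the pigeonhole principle refutes it
(Lemma~\ref{no family}). None of the results quoted above is used.

From \cite{GT} we keep the plan of building an incompact object at $\lambda$ and
refuting it with $j$, the division into two cases, and the hull of
$j[M]\cup\{\lambda\}$. Other borrowed ideas are credited where they occur.

Inner models are assumed to satisfy $\ZFC$. As usual, the classes $M$ and $j$
may appear in instances of Separation and Replacement, and they need not be
definable. Notions without a superscript are computed in $V$.

\section{Singular cardinal combinatorics}

This section contains the two combinatorial lemmas that we need. Neither
mentions an embedding.

\paragraph{Almost free families.}
A \emph{transversal} of a sequence of sets
$\langle a_\alpha:\alpha<\gamma\rangle$ is an injective function $t$ on
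$\gamma$ with $t(\alpha)\in a_\alpha$ for all $\alpha<\gamma$.

\begin{defin}
Let $\lambda$ be an infinite cardinal.
\begin{enumerate}
\item An \emph{almost free family at} $\lambda$ is a sequence
$\langle a_\alpha:\alpha<\lambda^+\rangle$ of countable sets whose union has
size at most $\lambda$, and all of whose proper initial segments have
transversals.
\item A \emph{small cover of} $\lambda$ is a sequence
$\langle Y_\alpha:\alpha<\lambda^+\rangle$ of subsets of $\lambda$, each of
size less than $\lambda$, such that every countable subset of $\lambda$ is
contained in some $Y_\alpha$.
\end{enumerate}
\end{defin}

Shelah \cite[Chapter II]{Sh} obtains almost free families from
$\pp(\lambda)>\lambda^+$. The next lemma is an elementary relative of that
result: in his notation, hypothesis (a) reads
$\cov(\lambda,\lambda,\omega_1,2)>\lambda^+$. The sets $K(n,\gamma)$ in the
proof are a simple form of Viale's covering matrices \cite{Vi}. Viale also uses
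the coherence of such matrices to study changes of cofinality, as we do in case
(b).

\begin{lem}\label{recursion}
Let $\lambda$ be an uncountable cardinal of cofinality $\omega$, and let $M$ be
an inner model with $(\lambda^+)^M=\lambda^+$. Suppose that
\begin{enumerate}
\item[(a)] $\lambda$ has no small cover, or
\item[(b)] $\lambda$ is regular in $M$.
\end{enumerate}
Then there is an almost free family at $\lambda$.
\end{lem}

\begin{proof}
Fix an increasing sequence $\langle\lambda_n:n<\omega\rangle$ of infinite
cardinals with supremum $\lambda$. For each $\gamma<\lambda^+$, fix an injection
$e_\gamma:\gamma\to\lambda$ in $M$, and put
\[
K(n,\gamma)=\{\alpha<\gamma:e_\gamma(\alpha)<\lambda_n\}.
\]
Thus $\gamma=\bigcup_{n<\omega}K(n,\gamma)$, and each $K(n,\gamma)$ belongs to
$M$ and has size at most $\lambda_n$ there.

By recursion on $\beta<\lambda^+$, we choose countable sets
$x_\beta\subseteq\lambda$ such that, for all $n<\omega$ and all
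$\gamma<\lambda^+$,
\[
x_\beta\nsubseteq U_\beta(n,\gamma),\qquad\text{where }
U_\beta(n,\gamma)=\bigcup\{x_\alpha:\alpha\in K(n,\gamma)\cap\beta\}.
\]
At stage $\beta$ there are at most $\lambda^+$ sets $U_\beta(n,\gamma)$, each of
size less than $\lambda$. So in case (a) a suitable $x_\beta$ exists.

In case (b), pick $\xi_m\in\lambda\setminus U_\beta(m,\beta)$ for each
$m<\omega$, and let $x_\beta=\{\xi_m:m<\omega\}$. Given $n$ and $\gamma$, the
set $e_\beta[K(n,\gamma)\cap\beta]$ belongs to $M$ and has size less than
$\lambda$ there. Since $\lambda$ is regular in $M$, this set is contained in
some $\lambda_m$. Then $K(n,\gamma)\cap\beta\subseteq K(m,\beta)$, so
$U_\beta(n,\gamma)\subseteq U_\beta(m,\beta)$ and
$\xi_m\notin U_\beta(n,\gamma)$. This completes the recursion.

We check that $\langle\omega\times x_\beta:\beta<\lambda^+\rangle$ is an almost
free family at $\lambda$. Its union is contained in $\omega\times\lambda$. Fix
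$\gamma<\lambda^+$. For $\beta<\gamma$, let $n_\beta$ be least with
$\beta\in K(n_\beta,\gamma)$, and set
\[
t(\beta)=\bigl(n_\beta,\ \min(x_\beta\setminus U_\beta(n_\beta,\gamma))\bigr)
\in\omega\times x_\beta .
\]
If $\alpha<\beta<\gamma$ and $n_\alpha=n_\beta$, then
$x_\alpha\subseteq U_\beta(n_\beta,\gamma)$, so $t(\alpha)$ and $t(\beta)$
differ in the second coordinate. Hence $t$ is injective.
\end{proof}

\paragraph{Stationary sets.}
The second lemma is classical. We include its proof for completeness.

\begin{lem}[Ulam, \cite{Ulam}]\label{Ulam}
If $\kappa\leq\mu$ are infinite cardinals, then every stationary
$S\subseteq\mu^+$ can be partitioned into $\kappa$ stationary sets.
\end{lem}

\begin{proof}
Fix injections $e_\gamma:\gamma\to\mu$ for $\gamma<\mu^+$. For each
$\alpha<\mu^+$ there is $i_\alpha<\mu$ such that
$\{\gamma\in S:\gamma>\alpha\text{ and }e_\gamma(\alpha)=i_\alpha\}$ is
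stationary. For $\mu^+$ many $\alpha$ the value $i_\alpha$ is the same, and the
corresponding sets are pairwise disjoint. Keep $\kappa$ of them, and add the
rest of $S$ to one of these.
\end{proof}

\section{Discontinuities}

From now on we assume, towards a contradiction, that $j:M\to V$ is a nontrivial
cardinal preserving elementary embedding. Since $M$ satisfies Choice, $j$ has a
critical point $\kappa$, which is regular and uncountable in $M$. Put
\[
\kappa_0=\kappa,\qquad \kappa_{n+1}=j(\kappa_n),\qquad
\lambda=\sup_{n<\omega}\kappa_n .
\]
The sequence $\langle\kappa_n:n<\omega\rangle$ is strictly increasing. If
$\kappa_n$ is regular in $M$, then $\kappa_{n+1}$ is regular in $V$, and hence
in $M$. So every $\kappa_n$ is regular in $M$, every $\kappa_{n+1}$ is regular
in $V$, and $\lambda$ is a cardinal of cofinality $\omega$. As $j$ maps
$[\kappa_n,\kappa_{n+1})$ into $[\kappa_{n+1},\kappa_{n+2})$, we have
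$j[\lambda]\subseteq\lambda$, and $j$ moves every ordinal in
$[\kappa,\lambda)$. Finally, cardinal correctness gives $j(\nu^+)=j(\nu)^+$ for
every cardinal $\nu$.

We need to know that $\lambda$ is moved too. This is an instance of Caicedo's
theorem that $j$ has no fixed points above $\kappa$ \cite[Theorem 2.5]{Ca}. The
argument below is Woodin's proof of Kunen's theorem (see
\cite[Theorem 23.12]{Ka}), carried out at $\lambda^{++}$.

\begin{lem}\label{moved}
$j(\lambda)>\lambda$.
\end{lem}

\begin{proof}
Otherwise $j$ fixes both $\mu=\lambda^+$ and $\mu^+$. Applying Lemma~\ref{Ulam}
in $M$, partition $\{\alpha<\mu^+:\cof^M(\alpha)=\mu\}$ into sets
$\langle S_\xi:\xi<\kappa\rangle$ that are stationary in $M$. The image of this
sequence under $j$ is a partition $\langle T_\xi:\xi<\kappa_1\rangle$ of
$\{\alpha<\mu^+:\cof(\alpha)=\mu\}$ into stationary sets. The ordinals closed
under $j$ form a club in $\mu^+$, so there is $\alpha\in T_\kappa$ with
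$j[\alpha]\subseteq\alpha$.

We have $\mu=\cof(\alpha)\leq\cof^M(\alpha)\leq\mu$. So $\alpha\in S_\xi$ for
some $\xi<\kappa$, and there is an increasing cofinal map $c:\mu\to\alpha$ in
$M$. Now $j(c):\mu\to j(\alpha)$ is increasing and cofinal, and $j[\mu]$ is
cofinal in $\mu$. Therefore
\[
j(\alpha)=\sup_{i<\mu}j(c)(j(i))=\sup_{i<\mu}j(c(i))\leq\alpha .
\]
Thus $\alpha=j(\alpha)\in j(S_\xi)=T_\xi$, although $T_\xi$ and $T_\kappa$ are
disjoint.
\end{proof}

\section{The main result}

\paragraph{An almost free family at $\lambda$.}
We first show that one of the two hypotheses of Lemma~\ref{recursion} holds.
The class $H$ below is the range of the factor embedding used in \cite{GT}, and
the two claims about it adapt observations made there. The ordinals $\sigma_n$
are used as in Zapletal's proof of Kunen's theorem \cite{Za}, with a small cover
in place of a scale.

\begin{lem}\label{no cover}
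If $\lambda$ is singular in $M$, then $\lambda$ has no small cover.
\end{lem}

\begin{proof}
Let $C\in M$ be closed and unbounded in $\lambda$, with $\ot(C)<\lambda$. Then
$j(C)$ is closed in $j(\lambda)$ and contains $j[C]$, a cofinal subset of
$\lambda$. By Lemma~\ref{moved}, $\lambda\in j(C)$. Let
\[
H=\{j(f)(\lambda):f\in M\text{ is a function with domain }C\}.
\]
The constant functions and the identity show that
$j[M]\cup\{\lambda\}\subseteq H$. Moreover, $H\prec V$ by the Tarski--Vaught
test. Indeed, given a formula $\varphi$ and functions $f_1,\dots,f_k\in M$ on
$C$, choose in $M$ a function $g$ on $C$ such that $g(\xi)$ is a witness to
$\exists v\,\varphi(v,f_1(\xi),\dots,f_k(\xi))$ whenever there is one. Then
$j(g)(\lambda)$ does the same in $V$ for the parameters $j(f_i)(\lambda)$.

\begin{cla}\label{cofinal}
$H\cap\lambda^+$ is cofinal in $\lambda^+$.
\end{cla}

\begin{proof}[Proof of claim]
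Given $\alpha\in[\lambda,\lambda^+)$, take a wellorder $R\in M$ of $\lambda$ of
type $\alpha$. Then $j(R)\cap(\lambda\times\lambda)$ is a wellorder of $\lambda$
that belongs to $H$, and $j\restriction\lambda$ embeds $R$ into it. Its order
type lies in $H\cap[\alpha,\lambda^+)$.
\end{proof}

Put $\sigma_n=\sup j[\kappa_n]$. Since $\kappa_{n+1}$ is regular,
$\sigma_n<\kappa_{n+1}$.

\begin{cla}\label{bounded}
If $\kappa_n>\ot(C)$, then $H\cap\kappa_{n+1}\subseteq\sigma_n$.
\end{cla}

\begin{proof}[Proof of claim]
Let $f\in M$ be a function with domain $C$. As $\kappa_n$ is regular in $M$,
there is $\eta<\kappa_n$ with $\ran(f)\cap\kappa_n\subseteq\eta$. Hence
$\ran(j(f))\cap\kappa_{n+1}\subseteq j(\eta)\subseteq\sigma_n$.
\end{proof}

Suppose now that $\lambda$ has a small cover. By elementarity there is one in
$H$, say $\langle Y_\alpha:\alpha<\lambda^+\rangle$. Fix $\alpha$ with
$\{\sigma_n:n<\omega\}\subseteq Y_\alpha$. By Claim~\ref{cofinal}, there is
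$\gamma\in H$ with $\alpha<\gamma<\lambda^+$, and so there is a surjection
$e:\lambda\to\gamma$ in $H$. Take $n\geq1$ so large that $\ot(C)<\kappa_n$,
$|Y_\alpha|\leq\kappa_n$ and $\alpha\in e[\kappa_n]$, and let
\[
Z=\bigcup\{Y_\beta:\beta\in e[\kappa_n]\text{ and }|Y_\beta|\leq\kappa_n\}.
\]
Both $\kappa_n$ and $\kappa_{n+1}$ lie in $j[M]\subseteq H$, so $Z$ and the
ordinal $\zeta=\sup(Z\cap\kappa_{n+1})$ belong to $H$. Since $|Z|\leq\kappa_n$,
we have $\zeta<\kappa_{n+1}$. Since $\sigma_n\in Y_\alpha\subseteq Z$, we have
$\zeta\geq\sigma_n$. This contradicts Claim~\ref{bounded}.
\end{proof}

Lemmas \ref{recursion} and \ref{no cover} together give the following.

\begin{cor}\label{family}
There is an almost free family at $\lambda$.
\end{cor}

\paragraph{Embeddings into $V$.}
It remains to refute this. As in \cite{BM} and \cite{GT}, we apply $j$ to an
incompact object of length $\nu^+$ and inspect the result at $\sup j[\nu^+]$.

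\begin{lem}\label{no family}
There is no almost free family at any cardinal in the interval
$[j(\kappa),j(\lambda))$.
\end{lem}

\begin{proof}
Otherwise, by elementarity, there are a cardinal $\nu\in[\kappa,\lambda)$ and a
sequence $\vec a=\langle a_\alpha:\alpha<\nu^+\rangle\in M$ that is an almost
free family at $\nu$ in $M$. Let $A=\bigcup_{\alpha<\nu^+}a_\alpha$, so that
$|A|\leq\nu$.

Since $j(\nu)>\nu$, the regular cardinal $j(\nu^+)=j(\nu)^+$ is larger than
$\nu^+$. Hence $\gamma=\sup j[\nu^+]$ is less than $j(\nu^+)$, and so
$j(\vec a)\restriction\gamma$ has a transversal $t$. Each $a_\alpha$ is
countable in $M$, and therefore
\[
t(j(\alpha))\in j(a_\alpha)=j[a_\alpha]\subseteq j[A]
\qquad\text{for all }\alpha<\nu^+ .
\]
So $\alpha\mapsto t(j(\alpha))$ injects $\nu^+$ into a set of size at most
$\nu$, which is impossible.
\end{proof}

\begin{teo}\label{main}
If $M$ is an inner model with the same cardinals as $V$, then there is no
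nontrivial elementary embedding $j:M\to V$.
\end{teo}

\begin{proof}
Given such a $j$, define $\kappa$ and $\lambda$ as in Section~3. By
Corollary~\ref{family}, there is an almost free family at $\lambda$. By
Lemma~\ref{moved}, $j(\kappa)<\lambda<j(\lambda)$. This contradicts
Lemma~\ref{no family}.
\end{proof}

\begin{rem}
The proof uses the agreement between the cardinals of $M$ and $V$ only below
$\lambda^{++}$. So for any nontrivial elementary embedding $j:M\to V$ of an
inner model, with $\lambda=\sup_{n<\omega}j^{(n)}(\crit(j))$, some cardinal of
$M$ below $\lambda^{++}$ is not a cardinal of $V$.
\end{rem}

\end{document}
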